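\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\by}{{\bf y}}
\newcommand{\np}{\nabla_{\parallel}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Counterions between walls with arbitrary surface charge modulations:
A universal distance for the reduction of pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parallel walls carry the same periodic surface charge and are neutralized
by point counterions, treated in Poisson-Boltzmann theory. Whether the
modulation raises or lowers the pressure, compared with uniform walls of the
same mean charge, has been known for weak modulations and for special exact
solutions whose charge pattern changes with the distance $d$. We consider an
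arbitrary fixed pattern. We prove that every non-negative pattern lowers the
pressure once $d$ is at least five Gouy-Chapman lengths, whatever its
amplitude, shape and period, and whether it varies in one direction or two.
The number 5 cannot be replaced by one below 1.22, and no universal distance
exists if the charge may change sign. We also obtain the exact limit of the
pressure difference as $d\to0$. It is $+\infty$ for patchy walls and can have
either sign for smooth patterns. A smooth positive pattern of sufficiently
long wavelength lowers the pressure at all distances.
\end{abstract}

\section{Introduction} \label{intro}

The force between two charged colloids in a deionized solvent is transmitted
by their counterions. At weak coupling it is described by Poisson-Boltzmann
(PB) theory, which is solvable in closed form for uniformly charged planar
walls \cite{Levin02,Andelman06}. Real surfaces are not uniform, and it is
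natural to ask whether a modulation of the surface charge strengthens or
weakens the repulsion; see the review \cite{Adar17}.

For two identical patterns in registry, linearized theories give a stronger
repulsion \cite{Miklavic94,White02}. They miss the fact that the modulation
draws counterions towards the walls \cite{Lukatsky02a}. Lukatsky and Safran
\cite{Lukatsky02b} included this effect to second order in the amplitude.
Let $\mu$ be the Gouy-Chapman length of the mean charge. They found that at
small distances the pressure is raised by modes of wave number above
$2/(\sqrt3\mu)$ and lowered by the others, and that for $d\gtrsim1.25\mu$ it
is lowered by every mode. They proposed that the reduction by long waves is
universal, that is, independent of the form and amplitude of the modulation.

Exact PB solutions at finite amplitude were constructed from the
two-dimensional Liouville equation by \v{S}amaj and Trizac for one wall
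\cite{Samaj19}, and recently by \v{S}amaj for two walls \cite{Samaj26}.
In the examples of Ref.~\cite{Samaj26} the modulation raises the pressure at
small distances and lowers it at large ones. These solutions form a special
family of stripes whose charge is read off from the potential, so that the
pattern changes together with $d$. To our knowledge, no corresponding result
is available for a given pattern of finite amplitude.

Here we treat the model of Ref.~\cite{Samaj26} with an arbitrary fixed
pattern. Let $\sigma(y,z)$ be bounded, periodic and not constant, with mean
$\av{\sigma}>0$, and put $s=\sigma/\av{\sigma}$. Lengths are measured in units
of $\mu$, so that $\bar d=d/\mu$. Let $p$ be the dimensionless pressure and
$p_0$ its value for uniform walls. We prove the following statements.

\medskip\noindent
(I) {\em If $\sigma\ge0$, then}
\begin{equation} \label{main1}
p<p_0 \qquad \mbox{\em for all } \bar d\ge5 .
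\end{equation}
{\em More generally, at every distance either $p<p_0$ or
$p\le(2.28/\bar d)^2$.}

\medskip\noindent
(II) {\em If $\sigma\ge0$, then}
\begin{equation} \label{main2}
\lim_{\bar d\to0}(p-p_0)=\frac14{\cal I}-\frac13\Var s ,\qquad
{\cal I}=\av{|\np\ln s|^2} .
\end{equation}
{\em Here $\Var s=\av{s^2}-1$, and ${\cal I}=+\infty$ unless $\ln s$ and its
gradient are square integrable over a period.}

\medskip\noindent
(III) {\em If $\sigma\ge0$ and ${\cal I}<\infty$, the stretched pattern
$s(y/L,z/L)$ gives $p<p_0$ at all distances, provided $L$ is large enough.}

\medskip\noindent
(IV) {\em A pattern that changes sign also gives $p<p_0$ at large enough
distances, but the threshold cannot be chosen independently of the pattern.}

\medskip
Statement (I) is the main result. Its threshold involves neither the
amplitude nor the period, which may be much larger than $d$. Statements
(I) and (III) establish at finite amplitude, for the present model, the
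reduction predicted perturbatively in Ref.~\cite{Lukatsky02b}. Statement (III)
also shows that the short-distance increase seen in Ref.~\cite{Samaj26} does
not occur for every pattern. No explicit solution is needed. The average of
the PB equation over planes parallel to the walls is a Riccati equation with
one unknown term, and we bound that term using the fact that the normal
electric field has a definite sign.

Section \ref{meanfield} defines the model, and section \ref{uniform} collects
the formulas for uniform walls. The Riccati equation is derived in section
\ref{averages} and applied there to an infinitesimal modulation. Statement (I)
is proved in section \ref{universal}, and statements (II) and (III) in section
\ref{small}. Section \ref{models} discusses particular patterns and proves
(IV). Section \ref{conclusion} contains concluding remarks.

\section{PB approach to two-wall geometry} \label{meanfield}

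The walls are at $x=\pm d/2$, and $\by=(y,z)$ denotes the lateral coordinates.
Each wall carries the charge density $e\sigma(\by)$, where $\sigma$ is a
bounded measurable function, periodic with respect to a planar lattice.
Stripes are included. Brackets $\av{\cdots}$ denote the average over one cell
of the lattice at fixed $x$, and $\np$, $\Delta_\parallel$ act on $\by$.
Counterions of charge $-e$ and density $n$ fill the slab, at inverse
temperature $\beta$.

Let $\ell_{\rm B}$ be the Bjerrum length and
$\mu=1/(2\pi\ell_{\rm B}\av{\sigma})$. We measure lengths in units of $\mu$
and put
\begin{equation}
h=\frac{\bar d}{2},\qquad \ee^{u}=2\pi\ell_{\rm B}\mu^2n,\qquad
p=\frac{\beta P}{2\pi\ell_{\rm B}\av{\sigma}^2},
\end{equation}
where $P$ is the pressure. Up to an additive constant, $u$ is the reduced
electrostatic potential. It is even in $x$, and on $0<x<h$ it satisfies
\begin{equation} \label{PB}
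\Delta u=2\ee^u,\qquad u_x(0,\by)=0,\qquad u_x(h,\by)=2s(\by).
\end{equation}
Subscripts $x$ denote derivatives. The boundary condition is that of
Refs.~\cite{Samaj19,Samaj26}. It means that the field does not enter the
walls, as is the case when their permittivity is negligible compared with
that of the solvent. In Ref.~\cite{Lukatsky02b} the two permittivities are
equal and the field does enter the walls.

The pressure is the mean normal stress \cite{Lukatsky02b,Samaj19,Samaj26},
\begin{equation} \label{stress}
p=\av{\ee^u+\frac14|\np u|^2-\frac14u_x^2}.
\end{equation}
The derivative of the right-hand side is $\av{u_x(\ee^u-\Delta u/2)}=0$, so
any plane may be used. At the midplane,
\begin{equation} \label{mid}
p=N_0+\frac14E_0>0,\qquad N_0=\av{\ee^u}_{x=0},\qquad
E_0=\av{|\np u|^2}_{x=0}.
\end{equation}

We use some standard facts about elliptic equations \cite{GT,Morrey58}.
Write $\overline f=h^{-1}\int_0^h\av{f}\dd x$ for the average over the half
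slab, and $H^1$ for the periodic functions that are square integrable together
with their gradient. The solution of (\ref{PB}) is the unique minimizer in
$H^1$ of the strictly convex functional
\begin{equation} \label{functional}
{\cal F}[u]=\overline{\tfrac12|\nabla u|^2+2\ee^u}
-\frac2h\av{s\,u(h,\cdot)} .
\end{equation}
It is continuous up to the walls and analytic between them, and it increases
with $s$. It is smooth up to the walls if $s$ is smooth. If uniformly bounded
patterns converge in mean square, the solutions converge in $H^1$.

Two consequences will be needed. First, $E_0>0$ for a non-constant pattern.
Otherwise $u$ is constant on the midplane, and by (\ref{PB}) so are all its
$x$-derivatives. Analyticity then makes $u$ a function of $x$ alone, and $s$
is constant.

Second, $u_x$ solves $\Delta u_x=2\ee^uu_x$ with boundary values $0$ and $2s$.
The maximum principle gives
\begin{equation} \label{sign}
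0\le u_x\le2\sup s \quad\mbox{for } 0\le x<h, \qquad\mbox{if } s\ge0 .
\end{equation}
This holds for smooth $s$, and then for bounded $s$ by approximation.

\section{Uniform surface charge density} \label{uniform}

For a constant $s>0$, not necessarily equal to 1, the solution of (\ref{PB})
is \cite{Andelman06}
\begin{equation} \label{U}
U(x;s)=\ln\frac{K^2}{\cos^2Kx},\qquad K\tan Kh=s,\qquad 0<Kh<\frac\pi2 .
\end{equation}
Its pressure is $\Pi(s,h)=K^2$. The function
$\sqrt\Pi\tan(h\sqrt\Pi)$ is a power series in $\Pi$ with positive
coefficients, so its inverse $\Pi(s,h)$ is increasing and strictly concave in
$s$. Uniformly for bounded $s$,
\begin{equation} \label{Pismall}
\Pi(s,h)=\frac sh-\frac{s^2}3+O(h),\qquad h\to0 .
\end{equation}
Since $K^2\le s/h$, we also have $\ee^U\le K^2+s^2\le s/h+s^2$.

The reference system has $s=1$. We denote its potential by $u_0$ and its
parameter by $K_0$, so that
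\begin{equation} \label{p0}
p_0=K_0^2=\frac{\theta^2}{h^2},\qquad \theta=K_0h,\qquad \theta\tan\theta=h .
\end{equation}

\section{Lateral averages} \label{averages}

In this section $s$ may have either sign.

\subsection{Riccati equation}

Define the functions of $x$
\begin{equation}
m=\av{u},\qquad q=\frac12m',\qquad N=\av{\ee^u}.
\end{equation}
By (\ref{PB}), $q'=N$, $q(0)=0$ and $q(h)=\av{s}$. Thus $q(x)$ is the amount of
counterions between the midplane and $x$. For the modulated part $v=u-m$ of
the potential, put
\begin{equation}
E=\av{|\np v|^2},\qquad B=\av{v_x^2},\qquad W=\frac14(B-E).
\end{equation}
Formula (\ref{stress}) becomes
\begin{equation} \label{Riccati}
q'=q^2+p+W .
\end{equation}
Uniform walls have $W=0$. For modulated walls $W(0)=-E_0/4$ is negative.

Let $Z=\av{\ee^v}=N\ee^{-m}$ and $\Lambda=\ln Z$. Differentiation of
(\ref{Riccati}) gives
\begin{equation} \label{Wprime}
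W'=N'-2qN=\av{\ee^uv_x}=\ee^mZ'=N\Lambda' .
\end{equation}
Since $\Delta v=2(\ee^u-N)$, we have
\begin{equation} \label{Zsecond}
Z''=\av{\Delta\ee^v}=\av{\ee^v|\nabla v|^2}+2\ee^m\Var(\ee^v)\ge0 .
\end{equation}
Each lateral derivative $\xi$ of $u$ solves $\Delta\xi=2\ee^u\xi$, so
\begin{equation} \label{Esecond}
\frac12E''=\sum_\xi\av{|\nabla\xi|^2+2\ee^u\xi^2}\ge0 .
\end{equation}
Both $Z$ and $E$ are even. Hence $E\ge E_0>0$, then $Z''>0$, and $W$ is
strictly increasing on $[0,h]$. We write
\begin{equation}
V(x)=W(x)-W(0)=\frac14\left[B-(E-E_0)\right]\ge0 .
\end{equation}

Equation (\ref{Riccati}) can be compared with the uniform one in the manner of
Sturm. For $K>0$, insert $q^2\ge2qK\tan Kx-K^2\tan^2Kx$, multiply by
$\cos^2Kx$ and integrate. For $x\le h$ and $Kx<\pi/2$ this gives
\begin{equation} \label{Sturm}
\left[q(x)-K\tan Kx\right]\cos^2Kx\ge
\int_0^x\left[p-K^2+W(t)\right]\cos^2Kt\,\dd t .
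\end{equation}
There is also an exact version. The difference $q-K_0\tan K_0x$ vanishes at
both ends of $[0,h]$, and subtracting the two Riccati equations gives
\begin{equation} \label{exact}
p-p_0=-\frac{\int_0^hW\omega\,\dd x}{\int_0^h\omega\,\dd x},\qquad
\omega=\exp\left[-\int_0^x(q+K_0\tan K_0t)\,\dd t\right].
\end{equation}

In particular $W(0)<p_0-p<W(h)$, which by (\ref{Riccati}) means $N_0<p_0$ and
$N(h)>1+p_0$. The depletion of the midplane and the enhancement of the contact
density, found perturbatively in Refs.~\cite{Lukatsky02a,Lukatsky02b},
therefore hold for all patterns. As stressed in
Refs.~\cite{Lukatsky02b,Samaj26}, this does not decide the sign of $p-p_0$,
because of the term $E_0/4$ in (\ref{mid}).

\subsection{Infinitesimal modulation} \label{weak}

We record the second-order result for the boundary condition (\ref{PB}),
because it limits the constant in (\ref{main1}). Let $s=1+\epsilon\cos ky$,
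$X=K_0x$ and $b=k/K_0$. The term of order $\epsilon$ in $u$ is proportional to
$f(X)\cos ky$, where \cite{Lukatsky02b,Samaj26}
\begin{equation}
f(X)=\tan X\sinh bX+b\cosh bX .
\end{equation}
To leading order, $W$ is a positive multiple of $\epsilon^2(f'^2-b^2f^2)$ and
$\omega=\cos^2X$. By (\ref{exact}), the coefficient of $\epsilon^2$ in $p-p_0$
has the sign of
\begin{align}
D&=-\int_0^\theta(f'^2-b^2f^2)\cos^2X\,\dd X \nonumber\\
&=\frac{b^2(1+b^2)}2(\theta+\sin\theta\cos\theta)
-\tan\theta\sinh^2b\theta-\frac b2\sinh2b\theta .
\end{align}
For $\theta=0.71$ and $b=2$ we get $D\approx12.043-3.261-8.529>0$, while
$\bar d=2\theta\tan\theta>1.22$. A weak positive modulation thus raises the
pressure at this distance, and the constant 5 in (\ref{main1}) cannot be
replaced by one below 1.22. This agrees with the value $1.25$ reported in
Ref.~\cite{Lukatsky02b}.

\section{Arbitrary modulation: A universal distance} \label{universal}

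We now assume $s\ge0$ and prove statement (I). We must show that $W$, which
starts from $-E_0/4$, grows fast enough to have a positive average. All lower
bounds will be expressed through $E_0$ and $p$, so that no other feature of
the pattern enters. The symbol $\ee$ denotes Euler's number.

\subsection{Fluctuations of the normal field}

We first show that
\begin{equation} \label{Bbound}
B(x)\ge2\ee\,pE_0x^2 .
\end{equation}
The argument rests on the elementary inequality
\begin{equation} \label{elementary}
L\left(C-\ee^L\right)\le\frac{(C-1)^2}{\ee},\qquad C\ge0,\quad L\in\mathbb R .
\end{equation}
For $L\ge0$ the left-hand side is at most $L(C-1-L)\le(C-1)^2/4$. For $L<0$
and $C\ge1$ it is negative. In the remaining case put $l=-L>0$ and
$\kappa=1-C\in(0,1]$. Concavity gives $1-\ee^{-l}\ge\kappa(1-\ee^{-l/\kappa})$,
so the left-hand side is at most $l\kappa\,\ee^{-l/\kappa}\le\kappa^2/\ee$.

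Let $c(\by)=u_{xx}(0,\by)/2$. By (\ref{sign}), $c\ge0$. On the midplane
$\Delta_\parallel u=2(\ee^u-c)$, and so $\av{c}=N_0$. For any $\tau>0$,
integrate by parts and apply (\ref{elementary}) with $L=u-\ln\tau$ and
$C=c/\tau$:
\begin{equation}
E_0=2\av{(u-\ln\tau)(c-\ee^u)}_{x=0}
\le\frac{2}{\ee\tau}\left[\Var c+(\tau-N_0)^2\right].
\end{equation}
With $\tau=N_0+\ee E_0/4$, and using (\ref{mid}), this becomes
\begin{equation} \label{varc}
\Var c\ge\frac\ee2E_0\left(N_0+\frac\ee8E_0\right)\ge\frac\ee2pE_0 .
\end{equation}

To leave the midplane we use $\Delta v_x=2(\ee^uu_x-N')$ and $u_x=v_x+2q$.
Together with (\ref{Wprime}) they give
\begin{equation}
\frac12B''=\av{|\nabla v_x|^2}+2\av{\ee^uv_x^2}+4qW'
\ge\av{v_{xx}^2}\ge\frac{B'^2}{4B}
\end{equation}
wherever $B>0$. The last step is the Cauchy-Schwarz inequality. Thus $\sqrt B$
is convex. Since $B=4x^2\Var c+O(x^4)$, it follows that $B\ge4x^2\Var c$ for
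all $x\in[0,h)$. Inserting (\ref{varc}) proves (\ref{Bbound}).

\subsection{Growth of $W$}

An integration by parts in $\by$ gives
\begin{equation}
\av{vv_x}'=B+E+2\av{v\,\ee^u}.
\end{equation}
Jensen's inequality for $t\ln t$ gives $\av{v\,\ee^v}\ge Z\ln Z$, that is,
$\av{v\,\ee^u}\ge N\Lambda=q'\Lambda$. We integrate from the midplane and use
$\av{vv_x}=\av{vu_x}$ to obtain
\begin{equation} \label{R}
\av{vu_x}-2q\Lambda\ge R(x):=\int_0^x\left(B+E-2q\Lambda'\right)\dd t .
\end{equation}

By (\ref{sign}), $u_x/(2q)$ is a probability density on the lateral cell for
each $x>0$. Moreover $\av{\ee^vu_x}=Z(2q+\Lambda')$. A second application of
Jensen's inequality therefore gives
\begin{equation}
\frac{\av{vu_x}}{2q}\le\ln\frac{\av{\ee^vu_x}}{2q}
=\Lambda+\ln\left(1+\frac{\Lambda'}{2q}\right).
\end{equation}
Combining this with (\ref{R}) and (\ref{Wprime}), we find
\begin{equation} \label{Vexp}
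V'\ge2qN\left(\ee^{R/(2q)}-1\right).
\end{equation}

By (\ref{sign}) the density $N$ increases with $x$, so $q\le xN$. This has two
consequences. First, (\ref{Vexp}) implies
\begin{equation} \label{Vquad}
V'\ge R\left(N+\frac R{4x}\right)\qquad\mbox{whenever } R\ge0 .
\end{equation}
Second,
\begin{equation}
\int_0^x2q\Lambda'\,\dd t=\int_0^x\frac{2q}NV'\,\dd t
\le\int_0^x2tV'\,\dd t=2xV-2\int_0^xV\,\dd t .
\end{equation}
The definition of $V$ gives
$B+E+2V=E_0+\frac32B+\frac12(E-E_0)\ge E_0+\frac32B$. With (\ref{Bbound}) we
arrive at
\begin{equation} \label{Rbound}
R(x)\ge x\left[E_0\left(1+\ee\,px^2\right)-2V(x)\right].
\end{equation}

Finally, near the midplane $R=E_0x+O(x^3)$ and $q=N_0x+O(x^3)$. Hence
(\ref{Vexp}) gives
\begin{equation} \label{start}
V''(0)\ge2N_0^2\left(\ee^{E_0/(2N_0)}-1\right)>E_0N_0+\frac14E_0^2=pE_0 .
\end{equation}

\subsection{A comparison function}

The PB equation is invariant under multiplying all lengths by $\lambda$ and
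subtracting $2\ln\lambda$ from $u$. This divides $p$ by $\lambda^2$ and $s$ by
$\lambda$. The relations used below do not depend on the normalization of $s$.
We take $\lambda=\sqrt p$, so that in this subsection the pressure equals 1.
In terms of the original $p$ and $h$, the wall is then at $H=h\sqrt p$, and
$q(H)=1/\sqrt p$.

Define
\begin{equation}
x_*=1.14,\qquad w(x)=\frac12x^2+\frac{13}{20}x^4,\qquad
Y(x)=1+\ee x^2-2w(x).
\end{equation}
We need four properties of these functions. For $0<x\le x_*$,
\begin{equation} \label{props}
2w\ge x\tan x,\qquad Y\ge1,\qquad w'<\frac{xY}{\cos^2x},
\end{equation}
and in addition
\begin{equation} \label{integral}
\int_0^{x_*}\left(w-\frac14\right)\cos^2x\,\dd x>0 .
\end{equation}

To verify them put $\rho=x^2<1.3$. The first property reads
$1+1.3\rho\ge(\tan x)/x$. Its right-hand side is convex in $\rho$, the two
sides agree at $\rho=0$, and at $x_*$ their values are about $2.69$ and
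$1.91$. The second follows from $Y-1=\rho(\ee-1-1.3\rho)$ and $\ee-1>1.69$.
For the third, the alternating Taylor series gives
$\cos^2x\le1-\rho+\rho^2/3-\rho^3/25$ in this range. Therefore
\begin{equation}
Y-(1+2.6\rho)\cos^2x\ge0.11\rho+\rho^2\left(0.96-0.83\rho+0.104\rho^2\right).
\end{equation}
The last bracket decreases on $[0,1.3]$ and exceeds $0.05$ at the right end.
For (\ref{integral}), the elementary integrals
$I_j=\int_0^{x_*}x^j\cos^2x\,\dd x$ are, to five decimals,
\begin{equation}
I_0=0.75972,\qquad I_2=0.21302,\qquad I_4=0.13226,
\end{equation}
so that $\frac12I_2+\frac{13}{20}I_4-\frac14I_0>0.002$.

Suppose now that $H>x_*$. We claim that
\begin{equation} \label{barrier}
V(x)>E_0w(x)\qquad\mbox{for } 0<x\le x_* .
\end{equation}
By (\ref{start}) this is true for small $x$. If it fails, let $x_1\le x_*$ be
the first positive point of equality. There $V'(x_1)\le E_0w'(x_1)$.

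On $[0,x_1]$ we have $V\ge\frac12E_0x\tan x$, by the first property in
(\ref{props}). Let $\zeta=q+E_0x/4-\tan x$. Equation (\ref{Riccati}) gives
\begin{equation}
\zeta'=q^2-\tan^2x+V\ge2(q-\tan x)\tan x+\frac12E_0x\tan x=2\zeta\tan x .
\end{equation}
Since $\zeta(0)=0$, both $\zeta$ and $\zeta'$ are non-negative on $[0,x_1]$.
The inequality $\zeta'\ge0$ reads
\begin{equation} \label{Nbound}
N+\frac14E_0\ge\frac1{\cos^2x}.
\end{equation}
At $x_1$, the bound (\ref{Rbound}) gives $R\ge E_0x_1Y(x_1)\ge E_0x_1$.
Then (\ref{Vquad}), (\ref{Nbound}) and the third property in (\ref{props})
give
\begin{equation}
V'(x_1)\ge E_0x_1Y(x_1)\left[N(x_1)+\frac14E_0\right]
\ge\frac{E_0x_1Y(x_1)}{\cos^2x_1}>E_0w'(x_1).
\end{equation}
This contradiction proves (\ref{barrier}).

Since $W=V-E_0/4$, relations (\ref{barrier}) and (\ref{integral}) imply
$\int_0^{x_*}W\cos^2x\,\dd x>0$. Also $W(x_*)>0$, and $W$ is increasing. By
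(\ref{Sturm}) with $K=1$, we get $q(x)>\tan x$ for every $x\in[x_*,H]$ below
$\pi/2$. But $q$ is bounded on $[0,H]$. Therefore
\begin{equation} \label{final}
H<\frac\pi2\qquad\mbox{and}\qquad q(H)>\tan H .
\end{equation}

\subsection{Bound on the pressure}

In the original units, (\ref{final}) says that $h\sqrt p<\pi/2$ and
$\sqrt p\tan(h\sqrt p)<1$. Comparison with (\ref{U}) gives $p<p_0$. The only
assumption was $h\sqrt p>x_*$. We have thus shown that at every distance
\begin{equation} \label{dichotomy}
p<p_0\qquad\mbox{or}\qquad p\le\frac{x_*^2}{h^2}
=\left(\frac{2.28}{\bar d}\right)^2 .
\end{equation}
Now $x_*\tan x_*\approx2.4805<5/2$. For $h\ge5/2$, Eq.~(\ref{p0}) gives
$\theta>x_*$, and so $x_*^2/h^2<p_0$. Both alternatives in (\ref{dichotomy})
then give $p<p_0$. This proves statement (I).

Both alternatives also imply $p<\pi^2/\bar d^2$. In physical units,
\begin{equation} \label{Langmuir}
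\beta P<\frac{\pi}{2\ell_{\rm B}d^2}
\end{equation}
for all distances and all non-negative patterns. The right-hand side is
Langmuir's pressure between uniform walls of infinite charge
\cite{Langmuir38}, so the constant is optimal.

\section{Small distances and long wavelengths} \label{small}

In this section $s\ge0$. Averaging (\ref{stress}) over $x$, and using
$\int_0^hN\,\dd x=1$, we get
\begin{equation} \label{bulk}
p=\frac1h+\frac14\overline{|\np u|^2}-\frac14\overline{u_x^2}.
\end{equation}

\subsection{Error of the local approximation}

Assume ${\cal I}<\infty$. In the local approximation each element of the wall
is treated as part of a uniform wall. The potential is then
$U=U(x;s(\by))$, and the pressure is
\begin{equation} \label{ploc}
p_{\rm loc}=\av{\Pi(s,h)}=\frac1h-\frac14\overline{U_x^2}.
\end{equation}
We show that, at every distance,
\begin{equation} \label{locbound}
|p-p_{\rm loc}|\le5{\cal I}.
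\end{equation}

Let a dot denote $s\,\partial/\partial s$ at fixed $x$. From (\ref{U}),
\begin{equation}
\eta:=\dot U=\frac{2(1+Kx\tan Kx)}{1+Kh/(\sin Kh\cos Kh)},\qquad 0<\eta\le2 .
\end{equation}
This function satisfies
\begin{equation} \label{eta}
\eta_{xx}=2\ee^U\eta,\qquad \eta_x(0)=0,\qquad \eta_x(h)=2s .
\end{equation}
Hence $\chi=\eta-\dot\eta$ solves $\chi_{xx}=2\ee^U(\chi-\eta^2)$, with
$\chi_x=0$ at both ends. By the maximum principle, $\chi$ lies between the
extreme values of $\eta^2$ on $[0,h]$. It follows that $|\dot\eta|\le4$.
As $h\to0$ we have $Kh\le\sqrt{sh}\to0$, so $\eta\to1$ and $\dot\eta\to0$
uniformly. Both $U$ and $\eta$ belong to $H^1$, and
\begin{equation} \label{G}
G:=\overline{|\np U|^2}=\overline{\eta^2|\np\ln s|^2},\qquad
G_1:=\overline{|\np\eta|^2}=\overline{\dot\eta^2|\np\ln s|^2}.
\end{equation}

Put $\delta=u-U$ and $T=\ee^U(\ee^\delta-1-\delta)\ge0$. Multiplying the
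equation $U_{xx}=2\ee^U$ and Eq.~(\ref{eta}) by $\delta$ and integrating gives
\begin{equation} \label{weakU}
\overline{U_x\delta_x+2\ee^U\delta}=\frac2h\av{s\,\delta(h,\cdot)}
=\overline{\eta_x\delta_x+2\ee^U\eta\delta}.
\end{equation}
With the first equality, the minimum property ${\cal F}[u]\le{\cal F}[U]$
becomes
\begin{equation} \label{energy}
\overline{|\np u|^2+\delta_x^2+4T}\le G .
\end{equation}
Next, multiply the difference of the equations for $u$ and $U$ by $\eta-1$
and integrate:
\begin{equation}
\overline{\eta_x\delta_x+2(\eta-1)(\ee^u-\ee^U)+\np u\cdot\np\eta}=0 .
\end{equation}
Together with (\ref{weakU}), this gives
$\overline{U_x\delta_x}=-\overline{2(\eta-1)T+\np u\cdot\np\eta}$.
Subtracting (\ref{ploc}) from (\ref{bulk}), we obtain
\begin{equation}
4(p-p_{\rm loc})=
\overline{|\np u|^2-\delta_x^2+4(\eta-1)T+2\np u\cdot\np\eta}.
\end{equation}
Since $|\eta-1|\le1$, the bound (\ref{energy}) and the Cauchy-Schwarz
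inequality yield
\begin{equation} \label{locsharp}
4|p-p_{\rm loc}|\le G+2\sqrt{GG_1}.
\end{equation}
By (\ref{G}), $G\le4{\cal I}$ and $G_1\le16{\cal I}$, which proves
(\ref{locbound}).

\subsection{The limit $d\to0$}

If ${\cal I}<\infty$, then $G\to{\cal I}$ and $G_1\to0$ as $h\to0$. By
(\ref{Pismall}), $p_{\rm loc}-p_0\to-\frac13\Var s$. Hence (\ref{locsharp})
gives
\begin{equation} \label{upper}
\limsup_{h\to0}\,(p-p_0)\le\frac14{\cal I}-\frac13\Var s .
\end{equation}
For ${\cal I}=\infty$ this is trivially true.

For the opposite inequality we make no assumption on ${\cal I}$. Let
$Q=\av{u_x^2}$. Then
\begin{equation}
\frac12Q''=\av{|\nabla u_x|^2+2\ee^uu_x^2}\ge\frac{Q'^2}{4Q},
\end{equation}
so $\sqrt Q$ is convex. For smooth $s$ its boundary values are $0$ and
$2\av{s^2}^{1/2}$. This gives $\overline{u_x^2}\le\frac43\av{s^2}$, and the
bound extends to bounded $s$ by approximation. By (\ref{bulk}) and
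(\ref{Pismall}),
\begin{equation} \label{lower}
p-p_0\ge\frac14\overline{|\np u|^2}-\frac13\Var s+O(h).
\end{equation}

It remains to show that $\liminf\overline{|\np u|^2}\ge{\cal I}$. Suppose that
$\overline{|\np u|^2}\le M<\infty$ along a sequence $h\to0$, and define
\begin{equation}
\psi(\by)=\ln h+\frac1h\int_0^hu\,\dd x .
\end{equation}
Then $\av{|\np\psi|^2}\le M$. By (\ref{sign}), $u$ varies by $O(h)$ across the
slab. Integration of (\ref{PB}) over $x$ therefore gives, in the sense of
distributions,
\begin{equation} \label{psi}
\frac h2\Delta_\parallel\psi=\ee^\psi\,[1+O(h)]-s .
\end{equation}
Comparison with $U(x;\sup s)$ shows that $\psi$ is bounded above uniformly in
$h$. Averaging (\ref{psi}) shows that $\av{\ee^\psi}\to1$. The mean $\av{\psi}$
must then be bounded below. Otherwise the Poincar\'e inequality would give
$\psi\to-\infty$ in measure along a subsequence, and $\av{\ee^\psi}\to0$.

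A subsequence of $\psi$ thus converges, weakly in $H^1$ and almost everywhere,
to a function $\psi_*$ with $\av{|\np\psi_*|^2}\le M$. The left-hand side of
(\ref{psi}) tends to zero, so $\ee^{\psi_*}=s$. Therefore ${\cal I}\le M$.
Together with (\ref{upper}) and (\ref{lower}), this proves statement (II).

\subsection{Reduction at all distances}

Let ${\cal I}<\infty$, and consider the pattern $s(\by/L)$. The quantity
\begin{equation}
J(h)=p_0-p_{\rm loc}=\Pi(1,h)-\av{\Pi(s,h)}
\end{equation}
does not depend on $L$. It is continuous in $h$, and it is positive because
$\Pi$ is strictly concave in $s$. It tends to $\frac13\Var s>0$ as $h\to0$.
Consequently
\begin{equation}
J_*=\inf_{0<h\le5/2}J(h)>0 .
\end{equation}
Stretching replaces ${\cal I}$ by ${\cal I}/L^2$. By (\ref{locbound}),
$p-p_0\le5{\cal I}/L^2-J_*$ for $\bar d\le5$, and larger distances are covered
by (\ref{main1}). Thus
\begin{equation}
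p<p_0\quad\mbox{for all } \bar d>0,\qquad\mbox{if } L^2>\frac{5{\cal I}}{J_*}.
\end{equation}
This proves statement (III).

\section{Physical models} \label{models}

\subsection{Sinusoidal and patchy walls}

For $s=1+A\cos ky$ with $0<A<1$, an integration by parts gives
${\cal I}=k^2[(1-A^2)^{-1/2}-1]$. Hence
\begin{equation}
\lim_{\bar d\to0}(p-p_0)=\frac{k^2}4\left(\frac1{\sqrt{1-A^2}}-1\right)
-\frac{A^2}6 .
\end{equation}
The limit is positive exactly when $k>k_c$, where
\begin{equation}
k_c^2=\frac23\sqrt{1-A^2}\left(1+\sqrt{1-A^2}\right).
\end{equation}
As $A\to0$ we recover the value $k_c^2=4/3$ of Ref.~\cite{Lukatsky02b}.
A larger amplitude lowers the threshold, which vanishes as $A\to1$.

For a patchy wall, on which $s\ge0$ takes finitely many values,
${\cal I}=\infty$. The same is true if $s$ vanishes on a set of positive area.
In these cases $p-p_0\to+\infty$ as $\bar d\to0$, however large the patches
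are, while $p<p_0$ for $\bar d\ge5$. The scenario found in
Ref.~\cite{Samaj26}, an increase at small distances and a decrease at large
ones, therefore holds for all such walls. It also holds for every
non-negative pattern with $3{\cal I}>4\Var s$.

The solutions of Ref.~\cite{Samaj26} are labelled by an amplitude, a period
parameter $b$ and a scaled distance $\widetilde d$. At small amplitude they
are sinusoidal, with $\widetilde d=2\theta$ and $k=b\cot(\widetilde d/2)$.
Reducing $\widetilde d$ at fixed $b$ thus also shortens the wavelength, and
eventually makes $k>k_c$. For $\widetilde d=\pi/4$, the choices $b=1/3$ and
$b=2/3$ give $k\approx0.80$ and $k\approx1.61$, on either side of $2/\sqrt3$.
This is consistent with the initial decrease and increase of the pressure
reported there for these two cases.

\subsection{Surface charge of both signs}

We turn to statement (IV), for which (\ref{sign}) is not available. Fix a
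non-constant pattern with Fourier coefficients $\hat s_{\bf k}$, and let $k_1$
be the smallest nonzero wave number of its lattice. The harmonic function
\begin{equation}
g=2\sum_{{\bf k}\ne0}\hat s_{\bf k}\,
\frac{\cosh kx}{k\sinh kh}\,\ee^{{\rm i}{\bf k}\cdot\by}
\end{equation}
satisfies $g_x(h,\by)=2(s-1)$. It is bounded by a constant $g_*$ independent of
$h\ge1$. Indeed, it differs by a series with terms of order $\ee^{-kh}$ from
the Coulomb potential of a single neutral periodic sheet of bounded charge
density.

The functions $u_0+g+g_*$ and $u_0+g-g_*$ are a supersolution and a
subsolution of (\ref{PB}). Hence $\ee^u\ge\gamma p_0$, with
$\gamma=\ee^{-2g_*}$. Equation (\ref{Esecond}) and the Poincar\'e inequality
give $E''\ge k_1^2E$, so $E\ge E_0\cosh k_1x$. Since $m$ is increasing,
(\ref{Wprime}) and (\ref{Zsecond}) imply
\begin{equation}
V'(x)\ge\int_0^x\av{\ee^u|\np u|^2}\dd t,\qquad
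V(x)\ge\gamma p_0E_0\,\frac{\cosh k_1x-1}{k_1^2}.
\end{equation}
As $h\to\infty$, $p_0\sim\pi^2/(4h^2)$, and so $V/E_0\to\infty$ uniformly on
$[h/2,h]$. The fraction of the weight $\cos^2K_0x$ carried by this interval
tends to $1/2-1/\pi>0$. Since $W\ge-E_0/4$ everywhere, we conclude that
$\int_0^hW\cos^2K_0x\,\dd x>0$ for large $h$. Then (\ref{Sturm}), with $K=K_0$
and $x=h$, gives $p<p_0$.

To see that the threshold is not uniform, fix $h$ and $k$ and take
$s=1+A\cos ky$ with large $A$. The function $\hat u=\av{u\cos ky}$ satisfies
\begin{equation}
\hat u''-k^2\hat u=2\av{\ee^u\cos ky}\le2N,\qquad
\hat u'(0)=0,\qquad \hat u'(h)=A .
\end{equation}
Multiplying by $\cosh k(h-x)$ and integrating gives
$A-k\hat u(0)\sinh kh\le2\cosh kh$. Bessel's inequality gives
$E_0\ge2k^2\hat u(0)^2$. By (\ref{mid}),
\begin{equation}
p>\frac{(A-2\cosh kh)^2}{2\sinh^2kh}\qquad\mbox{for } A>2\cosh kh .
\end{equation}
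At any prescribed distance the pressure can thus be made arbitrarily large
with the mean charge fixed. This completes the proof of (IV), and shows that
the assumption $\sigma\ge0$ is needed in (\ref{main1}) and (\ref{Langmuir}).

\section{Conclusion} \label{conclusion}

A modulation of the surface charge acts on the PB pressure in two opposite
ways. It removes counterions from the midplane, and it creates a lateral field
there. Earlier work compared these effects for weak modulations
\cite{Lukatsky02b} and for a special family of exact solutions
\cite{Samaj26}. We have compared them for an arbitrary fixed pattern.

If the surface charge has one sign, the removal of counterions always wins
beyond five Gouy-Chapman lengths. At these distances uniform walls repel more
strongly than any other symmetric pair of non-negative periodic patterns with
the same mean charge. At small distances the outcome is decided by the
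explicit functional (\ref{main2}). Patchy walls then repel more strongly than
uniform ones, while smooth positive patterns of long wavelength repel less
strongly at every distance.

We have not determined the smallest universal distance, only that it lies
between $1.22\mu$ and $5\mu$. The proof of (\ref{main1}) depends on the sign
of the normal field, Eq.~(\ref{sign}). That sign is no longer guaranteed if the
two patterns are shifted relative to each other, or if the field enters the
walls. It would be interesting to know whether a universal distance exists in
these cases as well.

\end{document}
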